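\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\vr}{\varrho}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf The critical power for radial nonlinear\\ Schr\"odinger waves on spheres and in balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the defocusing equation $iu_t+\Delta u=|u|^\alpha u$ for rotationally symmetric data on the sphere $\mathbb S^d$ and in a Euclidean ball, in dimensions $d\ge5$. Repeated refocusing moves the critical power from its Euclidean value $4/(d-2)$ down to $2/(d-3)$. For all $\alpha\le 2/(d-3)$, including the endpoint, and data of any size, we prove global well-posedness in the energy space, unconditional uniqueness and persistence of $H^2$ regularity. This covers the quadratic equation on $\mathbb S^5$. For every larger energy-subcritical power we construct exact solutions which violate our stability estimates. At the endpoint the time-averaged interaction diverges logarithmically. We control it by combining a Morawetz estimate with a quantitative form of the recent sharp $\Lambda(4)$ bound for the squares.
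\end{abstract}

\section{Introduction}

A wave in Euclidean space passes through a focus once and then disperses. For the defocusing Schr\"odinger equation with nonlinearity $|u|^\alpha u$, the effect of one such passage is decided by scaling, which singles out the energy-critical power $\alpha=4/(d-2)$. On a sphere or inside a reflecting ball, a radial wave of frequency $N$ returns to the focus about $N$ times per unit time. Weak interactions can then accumulate, and conservation of energy no longer settles whether solutions are unique or remain regular. The problem is to find the powers for which they do.

Much is known in low dimensions. Burq, G\'erard and Tzvetkov proved global well-posedness for polynomial nonlinearities on compact surfaces and for the cubic equation on compact three-manifolds \cite{BGT04}, and then for subquintic equations on $\mathbb S^3$ \cite{BGT05}. The quintic equation on $\mathbb S^3$ was treated by Herr for small data \cite{Herr} and by Pausader, Tzvetkov and Wang in general \cite{PTW}. Radial solutions in the three-dimensional ball were studied in \cite{Anton}. G\'erard and Pierfelice \cite{GP} obtained well-posedness results for quadratic equations with zonal data on $\mathbb S^4$. In higher dimensions the picture changes. On $\mathbb S^6$, waves concentrated on a great circle destroy uniform continuity of the flow in the energy space even for very slowly growing nonlinearities \cite{BGT02}. Rotational symmetry removes these waves but leaves the refocusing at the poles. To our knowledge, the resulting threshold has not been established in any dimension $d\ge5$.

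We show that it is $\alpha=2/(d-3)$, and that the equation is globally well posed at this power. The endpoint is the main difficulty. The linear frequencies are essentially perfect squares, so the time-averaged interaction involves the solutions of $n_1^2+n_4^2=n_2^2+n_3^2$. The classical divisor bound estimates their weighted count with a loss of $N^\epsilon$. This loss is harmless below the threshold but cannot be afforded at it.

A conjecture attributed to Bourgain asserts that the loss is only a power of $\log N$ (see \cite{Bourgain,CG}). It has just been confirmed by Lewko \cite{Lewko}, and with the optimal power by Demeter \cite{Demeter} and in \cite{Fourth}. The last two papers also treat the short-interval version conjectured by Cilleruelo and C\'ordoba \cite{CC}. We need that version with explicit dependence on the interval, and include a proof. Its idea, counting each solution with a logarithmic weight built from prime factorizations, is Demeter's.

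The sharp arithmetic bound is not sufficient by itself, because a second logarithm arises from summing over distances to the focus. Our argument prevents the two from multiplying. The solution that creates the potential is estimated only in $L^2$ in time, by an identity of Morawetz type \cite{LS} which holds for every finite-energy solution. The arithmetic is applied only to the linear wave that feels this potential, after its intensity has been averaged over the time scale on which the potential varies. What remains is small enough for an iteration in the manner of Yudovich \cite{Yud}, whose method was also used in \cite{BGT04}.

Section 2 reduces the problem to an interval and states the results. Section 3 contains the arithmetic. Section 4 collects the a priori bounds, and section 5 proves the estimate for the averaged potential. We deduce uniqueness, stability and regularity in section 6 and construct unstable standing waves in section 7. Section 8 lists some remaining questions. Two standard computations are given in the appendices.

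\section{Radial waves and their critical power}

Fix $d\ge5$. We consider
\begin{equation}\label{nls}
iu_t+\Delta u=|u|^\alpha u
\end{equation}
on the unit sphere $\mathbb S^d$, or in the ball of radius $\pi$ in $\mathbb R^d$ with the Dirichlet condition. The solution depends only on $t$ and on the distance $r\in(0,\pi)$ from the north pole or the center. Set
\[
\vr(r)=\begin{cases}\sin r&\text{on the sphere,}\\ r&\text{in the ball,}\end{cases}
\qquad \lambda=\frac{d-1}2,\qquad a=\frac2{d-3}=\frac1{\lambda-1}\le1 .
\]
Put $v=\vr^\lambda u$, with an extra factor $e^{-i\lambda^2t}$ on the sphere. Then \eqref{nls} becomes
\begin{equation}\label{eq}
iv_t=Lv+\vr^{-\lambda\alpha}|v|^\alpha v,\qquad L=-\partial_r^2+\frac{\lambda(\lambda-1)}{\vr^2},
\end{equation}
where $L$ has form domain $H^1_0(0,\pi)$. We write $\|\cdot\|$ for the norm of $L^2(0,\pi)$ and $\HH^s$ for the space with norm $\|v\|_s=\|L^{s/2}v\|$. The spaces $\HH^1$ and $\HH^2$ correspond to radial $u$ in $H^1$ and $H^2$, with the Dirichlet condition in the ball. Hardy's inequality, the Cauchy--Schwarz inequality and duality give
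\begin{equation}\label{hardy}
\|v_r\|+\|v/\vr\|\asymp\|v\|_1,\qquad |v|\lesssim\vr^{1/2}\|v\|_1,\qquad \|f\|_{-1}\lesssim\|\vr f\| .
\end{equation}
The mass is $\|v\|^2$ and the energy is
\[
E(v)=\|v\|_1^2+\frac2{\alpha+2}\int_0^\pi\vr^{-\lambda\alpha}|v|^{\alpha+2}\,dr .
\]

Let $\nu_n^2$, $n\ge0$, be the eigenvalues of $L$ and $e_n$ its real normalized eigenfunctions. They are given by Gegenbauer polynomials on the sphere and by Bessel functions in the ball. We use the following classical facts \cite{Szego,Watson}. Put $\mu_n=n+\lambda$ on the sphere and $\mu_n=n+(\lambda+1)/2$ in the ball, so that $4\mu_n$ is an integer. Then
\begin{equation}\label{spec}
\nu_n^2=\mu_n^2+O(1),\qquad |e_n|\lesssim\min(1,\nu_n\vr)^2,\qquad |e_n(x/\nu_n)|\to\sqrt x\,|J_{\lambda-1/2}(x)| ,
\end{equation}
the last limit being locally uniform in $x>0$. (The second bound holds with exponent $\lambda\ge2$.)

Let $\alpha<4/(d-2)$. A \emph{finite-energy solution} is a distributional solution of \eqref{eq} in $L^\infty_{\rm loc}\HH^1$. By \eqref{hardy} its nonlinear term is $O(\vr^{-2}|v|)$, so $v_t\in L^\infty_{\rm loc}\HH^{-1}$. Hence $v$ is weakly continuous in $\HH^1$, and locally
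\begin{equation}\label{holder}
\|v(t)-v(t')\|\lesssim|t-t'|^{1/2}.
\end{equation}
We shall prove four statements.

\begin{itemize}
\item[(A)] \emph{Let $0<\alpha\le a$. For every $v_0\in\HH^1$ there is a solution $v\in C(\mathbb R;\HH^1)$ with $v(0)=v_0$. It is the only finite-energy solution with these data on any interval containing $0$. It conserves mass and energy, and $v_0\mapsto v$ is continuous from $\HH^1$ to $C([-T,T];\HH^1)$ for every $T$.}

\item[(B)] \emph{If in addition $v_0\in\HH^2$, then $v(t)\in\HH^2$ for all $t$. For some $C$ depending on the data, $\|v(t)\|_2$ is at most $\exp\exp(C+C|t|)$ if $d\ge6$, and at most $\exp\exp\exp(C+C|t|)$ if $d=5$.}

\item[(C)] \emph{Let $w$ be the difference of two such solutions with energies at most $E_0$. There is $C=C(d,\alpha,E_0)$ such that for $|t|\le1$}
\[
\|w(t)\|\le C\|w(0)\|\quad(\alpha<a),\qquad
\|w(t)\|\le C\|w(0)\|^{\exp(-C\sqrt{|t|})}\quad(\alpha=a,\ d\ge6).
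\]

\item[(D)] \emph{Let $a<\alpha<4/(d-2)$ and $\delta>0$. There are $\eta>0$, times $t_n\to0$ and pairs of distinct standing waves, with $\HH^1$ norms tending to $\delta$, whose differences $w_n$ satisfy}
\[
\|w_n(0)\|_1\to0,\qquad \|w_n(t_n)\|_1\to2\delta,\qquad \|w_n(t_n)\|\gtrsim\|w_n(0)\|^{1/(1+\eta)} .
\]
\end{itemize}
Thus both estimates in (C) fail above the threshold, even for small data.

The role of $a$ can be read off from the potential. Since $\lambda a=1+a$,
\begin{equation}\label{V}
V[v]:=|u|^a=\frac{|F|^a}{\vr},\qquad F=\frac v\vr .
\end{equation}
The integral $\int V|h|^2\,dr$ therefore equals $\int|F|^a|h|^2\,d\sigma$, where $d\sigma=dr/\vr$ gives comparable weight to every dyadic distance from the focus. For $\alpha\le a$ and $v$ bounded in $\HH^1$ we have
\begin{equation}\label{crude}
\vr^{-\lambda\alpha}|v|^\alpha=V^{\alpha/a}\le1+V\lesssim\vr^{-3/2}.
\end{equation}

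\section{An elementary account of sums with square frequencies}

Let $N\ge1$ and $0<H<N$. We claim that for coefficients $c_n$ supported on the integers in $[N,N+H]$,
\begin{equation}\label{L4}
\frac1{2\pi}\int_0^{2\pi}\Big|\sum_n c_ne^{in^2t}\Big|^4dt\le\Big(2+\frac{2\log 2N}{\log(N/H)}\Big)\Big(\sum_n|c_n|^2\Big)^2 .
\end{equation}
We may assume $c_n\ge0$ and $\sum c_n^2=1$. Let $\mathcal Q$ be the set of quadruples in this interval with
\[
n_1^2+n_4^2=n_2^2+n_3^2,\qquad n_1>n_2,\qquad n_1>n_3,
\]
and let $S=\sum_{\mathcal Q}c_{n_1}c_{n_2}c_{n_3}c_{n_4}$. Solutions with the same two squares on both sides contribute at most $2$ to the left side of \eqref{L4}. Every other solution has a unique largest entry. Hence the left side is at most $2+4S$.

For a positive rational $x=A/B$ in lowest terms put $\hgt(x)=\log(AB)=\sum_p|{\rm ord}_p\,x|\log p$. The kernel
\[
\kappa(x,y)=\tfrac12\big(\hgt(xy)-\hgt(x/y)\big)
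\]
is positive semidefinite, because for real $s,s'$
\[
\tfrac12\big(|s+s'|-|s-s'|\big)=\int_0^\infty{\rm sgn}(s)1_{|s|>\tau}\;{\rm sgn}(s')1_{|s'|>\tau}\,d\tau .
\]
To each pair $n>n'$ attach the rational number $(n+n')/(n-n')$ and the weight $c_nc_{n'}$. Apply the positivity to the pairs with a fixed value of $n^2-n'^2$, and sum over this value. The diagonal terms contribute at most $\frac12\log(4N^2)$. Therefore
\begin{equation}\label{pos}
0\le\log2N+2\sum_{\mathcal Q}\kappa\Big(\frac{n_1+n_2}{n_1-n_2},\frac{n_3+n_4}{n_3-n_4}\Big)c_{n_1}c_{n_2}c_{n_3}c_{n_4}.
\end{equation}

For a quadruple in $\mathcal Q$ define
\[
x=\frac{n_1+n_2}{n_3+n_4}=\frac{n_3-n_4}{n_1-n_2}>1,\qquad y=\frac{n_1+n_2}{n_3-n_4}=\frac{n_3+n_4}{n_1-n_2}>1 .
\]
The arguments of $\kappa$ in \eqref{pos} are $xy$ and $y/x$, so its value is $\hgt(y)-\hgt(x)$. With $z^*=(z+1)/(z-1)$ one finds
\[
x^*=\frac{n_1+n_3}{n_2-n_4},\qquad y^*=\frac{n_1+n_3}{n_2+n_4}.
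\]
The exchange $n_2\leftrightarrow n_3$ preserves $\mathcal Q$ and the weights, and thus changes the value of $\kappa$ to $\hgt(x^*)-\hgt(y^*)$. For coprime $A>B$ the numbers $A\pm B$ have greatest common divisor $1$ or $2$. Hence for rational $z>1$
\[
\log(z-z^{-1})-\log4\le\hgt(z^*)-\hgt(z)\le\log(z-z^{-1}).
\]
The sum of the two values of $\kappa$ is consequently at most
\[
\log\frac{4(x-x^{-1})}{y-y^{-1}}=\log\frac{4(n_2n_3-n_1n_4)}{n_2n_3+n_1n_4}\le-2\log\frac NH ,
\]
where we used $2(n_2n_3-n_1n_4)=(n_1-n_4)^2-(n_2-n_3)^2\le H^2$. Now \eqref{pos} gives $2S\log(N/H)\le\log2N$, which proves \eqref{L4}.

We next apply this to linear waves. Let $G(t)=\sum g_ne^{-i\nu_n^2t}$ be a finite sum, let $0<\ell\le1$, and put $R=\ell^{-1/2}$. Split $G=\sum_{i\ge0}G_i$ according to the blocks
\[
B_i=\{n:\ iR^2\le\nu_n^2<(i+1)R^2\}.
\]
Choose a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]$ and Fourier transform supported in $[-1,1]$, and let $\phi_\ell=\ell^{-1}\phi(\cdot/\ell)$. Convolution with $\phi_\ell$ annihilates $G_i\overline{G_{i'}}$ when $|i-i'|\ge2$. So for an interval $J$ of length $\ell$ and $t\in J$,
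\begin{equation}\label{blocks}
\frac1\ell\int_J|G|^2\le\phi_\ell*|G|^2(t)\le3\sum_i\phi_\ell*|G_i|^2(t).
\end{equation}
The block containing $n$ has $O(1+\min(R,R^2/\nu_n))$ elements. The Cauchy--Schwarz inequality in each block yields
\begin{equation}\label{G2}
\int_J|G|^2\lesssim\sum_n|g_n|^2\big(\ell+\min(\ell^{1/2},\nu_n^{-1})\big).
\end{equation}

On any time interval of unit length we also have
\begin{equation}\label{G4}
\int|G_i|^4\lesssim\Big(1+\frac{\log2R}{\log(2+i)}\Big)\Big(\sum_{n\in B_i}|g_n|^2\Big)^2 .
\end{equation}
To see this, translate the interval to $[0,1]$ and expand $e^{-i(\nu_n^2-\mu_n^2)t}$ in a power series. This reduces the claim to the frequencies $(4\mu_n)^2/16$. For $i$ larger than a constant, the integers $4\mu_n$, $n\in B_i$, lie in an interval $[N,N+H]$ with $N\asymp R\sqrt i$ and $N/H\gtrsim i$, and \eqref{L4} applies. For the remaining $i$ these integers are $O(R)$. We then apply \eqref{L4} on each interval $[(3/2)^l,(3/2)^{l+1})$ and sum with the Littlewood--Paley inequality.

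Now let $h(t)=e^{-itL}h_0$, where $h_0=\sum c_ne_n$ is a finite sum with $\|h_0\|=1$. Take $g_n=c_ne_n(r)$. From \eqref{spec} and \eqref{G2} we obtain, for every $r$ and $|J|\le1$,
\begin{equation}\label{T1}
\int_J|h(t,r)|^2dt\lesssim\min\big(|J|+\vr,\ |J|^{1/2}\big).
\end{equation}
Suppose $J$ is divided into cells of length $\ell=R^{-2}$, and let $\langle\cdot\rangle_\ell$ replace a function of time by its average on each cell. Then \eqref{blocks}, \eqref{G4} and Minkowski's inequality give
\begin{equation}\label{T2}
\big\|\langle|h(\cdot,r)|^2\rangle_\ell\big\|_{L^2(J)}\lesssim\sum_n|c_n|^2\min(1,\nu_n\vr)^4\Big(1+\frac{\log2R}{\log(2+\nu_n/R)}\Big)^{1/2}.
\end{equation}
Note that the logarithmic loss fades as $\nu_n$ rises above $R$ and disappears for $\nu_n\ge R^2$.

\section{A priori bounds for finite-energy solutions}

In sections 4--6 we assume $0<\alpha\le a$. Let $v$ be a finite-energy solution on $[0,T]$, $T\le1$. Implicit constants may depend on $d$, $\alpha$ and a bound for $\sup_t\|v(t)\|_1$. For intervals $J\subset[0,T]$ define
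\[
m_v(J)=|J|+\int_J\!\int|F|^2\,d\sigma\,dt=|J|+\int_J\!\int\frac{|v|^2}{\vr^3}\,dr\,dt .
\]
The momentum identity, worked out in appendix A, gives
\begin{equation}\label{mor}
m_v(J)\lesssim|J|^{1/2},\qquad \int_0^T\!\!\int_{\vr\le\rho}\Big(|v_r|^2+\frac{|v|^2}{\vr^2}\Big)dr\,dt\lesssim\rho\quad\text{for all }\rho>0 .
\end{equation}

The second bound implies that, at distance $\rho$ from the focus, $v$ varies on the time scale $\rho^2$. Let $0\le\chi\le1$ equal $1$ on $\{\vr\le2\rho\}$ and vanish outside $\{\vr\le4\rho\}$, with $|\chi'|\lesssim1/\rho$. Put
\[
D(t)^2=\int_{\vr\le4\rho}\big(|v_r|^2+|v|^2/\vr^2\big)\,dr .
\]
For $z=v(t+s)-v(t)$, the equation and \eqref{crude} give
\[
\int\chi|z|^2dr=\int_0^s\big(v_t(t+\tau),\chi z\big)\,d\tau\lesssim\big(D(t)+D(t+s)\big)\int_0^sD(t+\tau)\,d\tau .
\]
By \eqref{mor}, the integral of the right side over $0\le t\le T-s$ is $O(s\rho)$.

Introduce the shells $\Sigma_k=\{2^{-k}\le\vr<2^{1-k}\}$, $k\ge1$, for which $\sigma(\Sigma_k)\lesssim1$. Take $\rho=2^{-k}$ and average the last estimate over $0<s<\ell$. Whenever $J$ is divided into cells of length $\ell$, this gives
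\begin{equation}\label{osc}
\int_J\!\int_{\Sigma_k}\big|F-\langle F\rangle_\ell\big|^2d\sigma\,dt\lesssim4^k\ell .
\end{equation}

\section{The time-averaged potential}

For integers $j\ge3$ put
\[
\Lambda_j=j\quad(d\ge6),\qquad \Lambda_j=j\log j\quad(d=5).
\]
In both cases $\sum1/\Lambda_j=\infty$. Our main estimate is that for every interval $J\subset[0,T]$ and every $h=e^{-itL}h_0$ with $\|h_0\|=1$,
\begin{equation}\label{main}
\int_J\!\int_{\vr\ge2^{-j}}V[v]\,|h|^2\,dr\,dt\lesssim\big(\Lambda_jm_v(J)\big)^{a/4}+\Lambda_jm_v(J).
\end{equation}

Write $m=m_v(J)$. By subdividing $J$ we may assume $\Lambda_jm\le1$. By density we may take $h_0=\sum c_ne_n$ to be a finite sum. The region $\vr\ge1$ contributes $O(|J|)$, so by \eqref{V} it remains to sum the integrals of $|F|^a|h|^2\,d\sigma\,dt$ over $J\times\Sigma_k$, $1\le k\le j$.

Suppose $\Phi(t,r)$ is constant in $t$ on cells of length $\ell$. In the integral of $|\Phi|^a|h|^2$ we can then replace $|h|^2$ by $g=\langle|h|^2\rangle_\ell$. Write $|\Phi|^ag=(|\Phi|g)^ag^{1-a}$. H\"older's inequality and \eqref{T1} give
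\begin{equation}\label{cell}
\int_J\!\int_{\Sigma_k}|\Phi|^a|h|^2d\sigma\,dt\lesssim\Big(\int_J\!\int_{\Sigma_k}|\Phi|^2d\sigma\,dt\Big)^{a/2}\big(|J|+2^{-k}\big)^{1-a}\sup_{r\in\Sigma_k}\|g(\cdot,r)\|_{L^2(J)}^a .
\end{equation}

Set $A=\max(j^{16/a},|J|^{-1})$, so that
\begin{equation}\label{A}
j\,(j+\log A)^{1/2}\lesssim A^{a/8}.
\end{equation}
For the shell $\Sigma_k$, divide $J$ into equal cells of length $\ell\asymp(2^kA)^{-2}$. This is possible because $A^{-2}\le|J|$. Let $F_i=\langle F\rangle_{\ell/4^i}$. Since $F_i\to F$ almost everywhere and $a\le1$,
\[
|F|^a\le|F_0|^a+\sum_{i\ge1}|F_i-F_{i-1}|^a .
\]

For $\Phi=F_i-F_{i-1}$, the double integral on the right of \eqref{cell} is $O(4^{-i}A^{-2})$ by \eqref{osc}, and $\|g\|_{L^2(J)}\lesssim(k+i+\log A)^{1/2}$ by \eqref{T2}. Summing over $i\ge1$ and $k\le j$ and using \eqref{A}, these terms contribute
\[
\lesssim A^{-7a/8}\le|J|^{7a/8}\le m^{a/4}.
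\]

For $\Phi=F_0$, let $m_k=\int_J\int_{\Sigma_k}|F|^2d\sigma\,dt$, so that $\sum m_k\le m$. By \eqref{cell} and \eqref{T2}, these terms contribute at most a constant times
\begin{equation}\label{sum}
\sum_{k=1}^jm_k^{a/2}\big(|J|+2^{-k}\big)^{1-a}W_k^a,\qquad W_k=\sum_n|c_n|^2\beta_k(\nu_n),
\end{equation}
where
\[
\beta_k(\nu)=\min(1,2^{-k}\nu)^4\Big(1+\frac{k+\log A}{\log(2+2^{-k}\nu/A)}\Big)^{1/2}\lesssim(k+\log A)^{1/2}.
\]
If $A=|J|^{-1}$, then $m\lesssim A^{-1/2}$ by \eqref{mor}. In this case \eqref{A} bounds \eqref{sum} by a constant times $A^{a/8}m^{a/2}\lesssim m^{a/4}$, as required.

Otherwise $\log A\asymp\log j$. Fix $\nu$ and consider the indices $1\le k\le j$. For $2^k>\nu$, the numbers $\beta_k(\nu)$ decay geometrically from a size $O(\sqrt j)$. There are $O(\log j)$ indices with $\nu/A\le2^k\le\nu$, and for these $\beta_k\lesssim\sqrt j$. For the $p$th largest of the remaining indices, $\beta_k\lesssim\sqrt{j/p}$. Hence $\sum_k\beta_k\lesssim j$ and $\sum_k\beta_k^2\lesssim j\log j$, uniformly in $\nu$. By convexity,
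\[
\sum_{k\le j}W_k\lesssim j,\qquad\sum_{k\le j}W_k^2\lesssim j\log j .
\]

If $d=5$, then $a=1$, and the Cauchy--Schwarz inequality bounds \eqref{sum} by a constant times $(mj\log j)^{1/2}$. If $d\ge6$, then $a\le2/3$. H\"older's inequality and $|J|\le m$ give
\[
|J|^{1-a}\sum_km_k^{a/2}W_k^a\le m^{1-a}\,m^{a/2}\Big(\sum_kW_k\Big)^aj^{1-3a/2}\lesssim(mj)^{1-a/2},
\]
while
\[
\sum_km_k^{a/2}\,2^{-k(1-a)}W_k^a\lesssim(m\log j)^{a/2}.
\]
Each of these quantities is $O((\Lambda_jm)^{a/4})$. This proves \eqref{main}.

\begin{rem}
The decay of $\beta_k(\nu)$ for $\nu\gg2^k$ comes from the denominator $\log(N/H)$ in \eqref{L4}. With only the bound $\beta_k\lesssim\sqrt j$, the same computation would give $\Lambda_j=j^{2/(2-a)}$. The series $\sum1/\Lambda_j$ would then converge, and the iteration below would fail.
\end{rem}

\section{Uniqueness, stability and regularity}

We use the following linear fact, proved in appendix B. Let $I=[t_0,t_1]$ have length at most $1$, let $m$ be a finite measure on $I$ with positive density, and let $0\le K(t,r)\lesssim\vr^{-3/4}$. Suppose that
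\begin{equation}\label{hyp}
\int_J\|Ke^{-itL}h_0\|^2dt\le\varepsilon\Big(\frac{m(J)}{m(I)}\Big)^{a/4}\|h_0\|^2
\end{equation}
for all $h_0$ and all intervals $J\subset I$, where $\varepsilon$ is small depending only on $a$. Let $w\in L^\infty(I;\HH^1)$ solve
\[
iw_t=Lw+Kg+f,\qquad|g|\le K|w|,\qquad f\in L^\infty(I;\HH^{-1}).
\]
Then for every $N\ge1$
\begin{equation}\label{lin}
\sup_I\|w\|\le2\|w(t_0)\|+CN^{-1/4}\|w\|_{L^\infty\HH^1}+CN\|f\|_{L^\infty\HH^{-1}} .
\end{equation}
The same holds if a spectral projection of $L$ is applied to the term $Kg$. When $f=0$, letting $N\to\infty$ gives $\sup_I\|w\|\le2\|w(t_0)\|$.

\medskip
\emph{Uniqueness.} Let $v,v'$ be finite-energy solutions on $[0,T]$, and put $w=v-v'$ and $m=m_v+m_{v'}$. Then
\begin{equation}\label{diff}
|iw_t-Lw|\le U|w|,\qquad U=C\big(1+V[v]+V[v']\big)\lesssim\vr^{-3/2}.
\end{equation}
Take $K^2=U\,1_{\vr\ge2^{-j}}$, and let $f$ be the part of $iw_t-Lw$ supported in $\{\vr<2^{-j}\}$. By \eqref{hardy},
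\[
\|f\|_{-1}\lesssim2^{-j/2}\|w/\vr\|\lesssim2^{-j/2}.
\]
By \eqref{main}, condition \eqref{hyp} holds as soon as $\Lambda_jm(I)$ is below a small constant. With $N=2^{2j/5}$, estimate \eqref{lin} becomes
\[
\sup_I\|w\|\le2\|w(t_0)\|+C2^{-j/10}.
\]
Given $k\ge3$, choose $j=20k+O(1)$ so that the last term is at most $4^{-k}$. We conclude that, for a constant $c>0$ independent of $k$,
\begin{equation}\label{step}
\|w(t_0)\|\le4^{-k}\quad\text{and}\quad m(I)\le c/\Lambda_k\qquad\Longrightarrow\qquad\sup_I\|w\|\le4^{-(k-1)} .
\end{equation}
Apply this on consecutive intervals. If $\|w(0)\|\le4^{-k}$ and $2\le k'<k$, then
\begin{equation}\label{osgood}
\|w(t)\|\le4^{-k'}\qquad\text{as long as}\qquad m([0,t])\le c\sum_{k'<i\le k}\frac1{\Lambda_i}.
\end{equation}
By \eqref{mor}, $m([0,t])\lesssim\sqrt t$, whereas the sum diverges as $k\to\infty$. Thus $\sup_{[0,T]}\|w\|\to0$ as $\|w(0)\|\to0$, uniformly over solutions with a given $\HH^1$ bound. In particular $w(0)=0$ forces $w=0$. Time translation and the symmetry $v(t)\mapsto\bar v(-t)$ extend uniqueness to every interval.

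\medskip
\emph{Existence and continuity.} Let $P_N$ be the projection onto the modes with $\nu_n\le N$. The Galerkin system
\begin{equation}\label{gal}
iv^N_t=Lv^N+P_N\big(\vr^{-\lambda\alpha}|v^N|^\alpha v^N\big),\qquad v^N(0)=P_Nv_0,
\end{equation}
is an ordinary differential equation with a $C^1$ vector field, and it conserves mass and energy. Its solutions are bounded in $\HH^1$ and Lipschitz in $\HH^{-1}$, uniformly in $N$. A subsequence therefore converges uniformly on compact subsets of $\mathbb R\times[0,\pi]$ to a finite-energy solution $v$.

On bounded subsets of $\HH^1$ the potential energy density is $O(\vr^{-1/2})$, so the potential energy is weakly continuous there. It follows that $\|v(t)\|=\|v_0\|$ and $E(v(t))\le E(v_0)$. Starting the same construction at time $t$ and using uniqueness gives the reverse inequality. So the energy is conserved, $\|v(t)\|_1$ is continuous, and $v\in C(\mathbb R;\HH^1)$.

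If $v_0^{(i)}\to v_0$ in $\HH^1$ and $t_i\to t$, then $v^{(i)}(t_i)\to v(t)$ in $L^2$ by \eqref{osgood}, hence weakly in $\HH^1$. The energies converge, so the convergence is strong. This completes the proof of (A).

\medskip
\emph{Stability.} For $d\ge6$ the sum in \eqref{osgood} is at least $\log\frac{k+1}{k'+1}$. We can therefore take $k'=ke^{-C\sqrt t}-O(1)$, which gives the second estimate in (C). (If this $k'$ is bounded, the estimate follows from conservation of mass.)

For $\alpha<a$ we may use $U=C(V[v]^{\alpha/a}+V[v']^{\alpha/a})$ in \eqref{diff}. Distinguishing whether or not $V^{\alpha/a}$ exceeds $\vr^{-1/2}$, we find
\[
V^{\alpha/a}\le\vr^{-1/2}+\vr^{\zeta}V,\qquad\zeta=\frac{a-\alpha}{2\alpha}>0 .
\]
Apply \eqref{T1} to the first term and \eqref{main}, shell by shell, to the second. For $\|h_0\|=1$,
\[
\int_J\!\int U|h|^2dr\,dt\lesssim|J|^{1/2}+m(J)^{a/4}\sum_{j\ge3}2^{-j\zeta}\Lambda_j\lesssim m(J)^{a/4}.
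\]
So \eqref{hyp} holds with $K^2=U$ whenever $m(I)$ is small. A bounded number of such intervals covers $[0,1]$, and \eqref{lin} with $f=0$ completes the proof of (C).

\medskip
\emph{Regularity.} Put $Y=2+\|v\|_2$. By \eqref{spec} and the Cauchy--Schwarz inequality,
\begin{equation}\label{H2}
|v|\lesssim Y\Big(\sum_n\nu_n^{-4}\min(1,\nu_n\vr)^4\Big)^{1/2}\lesssim Y\vr^{3/2},\qquad\text{so}\qquad V[v]\lesssim Y^a\vr^{-1+a/2}.
\end{equation}
Also $\|\vr^{-3/2}v\|^2\lesssim\int\min(Y^2,\vr^{-2})\,dr\lesssim Y$. The nonlinear term in \eqref{eq} thus has norm $O(Y^{1/2})$, and $Y\asymp2+\|v_t\|$ whenever $Y$ is finite. The same is true for \eqref{gal}.

We first obtain a local bound. Differentiate \eqref{gal} in time. On an interval $I$ where the corresponding $Y$ is at most $M$, the function $w=v^N_t$ satisfies the projected linear equation with $f=0$ and $K^2=CM^a\vr^{-1+a/2}$. This weight is integrable, so \eqref{T1} gives \eqref{hyp} with Lebesgue measure and $\varepsilon\lesssim M^a|I|^{1/2}$. Hence $\|v^N_t\|$ at most doubles on $I$ if $M^a|I|^{1/2}$ is small. A continuity argument, the limit $N\to\infty$ and uniqueness now show that
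\begin{equation}\label{local}
Y(t)\le C_1Y(t_0)\qquad\text{for }0\le t-t_0\le c\,Y(t_0)^{-2a}.
\end{equation}

Next suppose that $Y\le2^{j/2}$ on $I=[t_0,t_1]$ and slightly beyond $t_1$, and that $m_v(I)\le c/\Lambda_j$. Use \eqref{diff} with $v'(t)=v(t+s)$, where $s>0$ is so small that $m(I)\le3m_v(I)$. This time take $K^2=U$, with no cutoff. The region $\vr\ge2^{-j}$ is controlled by \eqref{main}. In the remaining region, \eqref{T1} and \eqref{H2} give
\[
\int_J\!\int_{\vr<2^{-j}}U|h|^2dr\,dt\lesssim2^{ja/2}|J|^{1/2}\int_{\vr<2^{-j}}\vr^{-1+a/2}dr\lesssim|J|^{1/2}.
\]
Thus \eqref{hyp} holds if $c$ is small, and for $t\in I$
\[
\|v(t+s)-v(t)\|\le2\|v(t_0+s)-v(t_0)\|\lesssim s\,Y(t_0),
\]
where the last step uses \eqref{local}. Letting $s\to0$ gives $Y\le C_2Y(t_0)$ almost everywhere on $I$, and then everywhere by lower semicontinuity. We take $C_2\ge C_1$. This constant does not depend on $j$.

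Choose the least $j\ge3$ with $2^{j/2}\ge C_1C_2Y(t_0)$. If $Y\le C_2Y(t_0)$ up to some time, then \eqref{local} gives $Y\le2^{j/2}$ for a fixed additional time, and the preceding paragraph restores the better bound. Therefore $Y\le C_2Y(t_0)$ on the whole interval starting at $t_0$ with $m_v(I)=c/\Lambda_j$.

In other words, $\log Y$ increases by at most a constant while $m_v$ increases by $c/\Lambda_j$, where $j\asymp\log Y$. By \eqref{mor} and conservation of energy, $m_v([0,t])\lesssim1+t$. The partial sums of $1/\Lambda_j$ grow like $\log j$ for $d\ge6$ and like $\log\log j$ for $d=5$. This proves (B).

\section{Standing waves above the critical power}

Let $a<\alpha<4/(d-2)$ and put $\gamma=\alpha(\lambda-1)-1$. Then $0<\gamma<1$. Take $n$ large, write $\nu=\nu_n$, and let $c\in[\delta,2\delta]$. Constants in this section may depend on $\delta$. We look for a solution
\[
v=e^{-i\omega t}\varphi,\qquad\varphi=\frac c\nu\,(e_n+\psi),
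\]
with $\psi$ real and orthogonal to $e_n$. Equation \eqref{eq} is equivalent to
\begin{equation}\label{fix}
\omega=\nu^2+(G,e_n),\qquad\psi=\sum_{l\ne n}\frac{(G,e_l)}{\omega-\nu_l^2}\,e_l,
\end{equation}
where $G=G(\psi)=(c/\nu)^\alpha\vr^{-\lambda\alpha}|e_n+\psi|^\alpha(e_n+\psi)$.

Let $p(r)=\min(1,\nu\vr)^{1/2}$. We solve \eqref{fix} on the set where $|\psi|\le p$ and $|\omega-\nu^2|\le\nu/2$, with the distance $\|(\psi-\psi')/p\|_{L^\infty}+|\omega-\omega'|/\nu$. Since $\lambda\alpha>1$ and $\alpha(\lambda-\frac12)<2$,
\[
\nu^{-\alpha}\int\vr^{-\lambda\alpha}p^{\alpha+2}\,dr\lesssim\nu^\gamma .
\]
Consequently
\[
\int p\,|G|\,dr\lesssim\nu^\gamma,\qquad\int p\,|G(\psi)-G(\psi')|\,dr\lesssim\nu^\gamma\|(\psi-\psi')/p\|_{L^\infty}.
\]
For $l\ne n$ we have $|\omega-\nu_l^2|\gtrsim|l-n|(\nu+\nu_l)$, which leads to
\[
\sum_{l\ne n}\frac{|e_l(r)e_l(r')|}{|\omega-\nu_l^2|}\lesssim\frac{\log\nu}\nu\,p(r)p(r').
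\]
Here we use $|e_l|\lesssim p$ for $\nu_l\le2\nu$. For the other modes we use the Cauchy--Schwarz inequality and $\sum_{\nu_l>2\nu}e_l^2/\nu_l^2\lesssim p^2/\nu$. Differentiating the kernel in $\omega$ gains a further factor $1/\nu$.

For large $n$, the right side of \eqref{fix} therefore maps our set into itself with Lipschitz constant $O(\nu^{\gamma-1}\log\nu)$. Its fixed point satisfies $|\psi|\lesssim p\,\nu^{\gamma-1}\log\nu$ and
\begin{equation}\label{omega}
\omega=\nu^2+b_nc^\alpha\nu^\gamma+O(\nu^{2\gamma-1}\log\nu),\qquad b_n=\nu^{1-\lambda\alpha}\int\vr^{-\lambda\alpha}|e_n|^{\alpha+2}dr .
\end{equation}
We have $b_n\asymp1$, the lower bound coming from the limit in \eqref{spec}.

We also need $\psi$ to be small in the energy space. By \eqref{fix}, its part with $\nu_l\le2\nu$ has $L^2$ norm $O(\nu^{\gamma-1})$. The remaining part has $\HH^1$ norm $\lesssim\|G\|_{-1}\lesssim\|\vr G\|$. Since $\nu^{-\alpha}\vr^{2-\lambda\alpha}p^\alpha\lesssim1$, we have $\|\vr G\|^2\lesssim\int p|G|\,dr\lesssim\nu^\gamma$. Altogether,
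\begin{equation}\label{psi}
\|\psi\|+\nu^{-1}\|\psi\|_1\lesssim\nu^{\gamma-1}.
\end{equation}

Now let $\eta=\frac12\min(\gamma,1-\gamma)$ and compare the standing waves with $c=\delta$ and $c'=\delta+\nu^{-\eta}$. By \eqref{psi} their $\HH^1$ norms tend to $\delta$, and
\[
\|\varphi-\varphi'\|\lesssim\nu^{-1-\eta},\qquad\|\varphi-\varphi'\|_1\lesssim\nu^{-\eta}.
\]
By \eqref{omega}, $\omega'-\omega\asymp\nu^{\gamma-\eta}\to\infty$. At the time $t_n=\pi/(\omega'-\omega)$ the two waves have opposite phases. Their distance is then $\|\varphi+\varphi'\|\asymp\nu^{-1}$ in $L^2$, and $\|\varphi+\varphi'\|_1\to2\delta$ in $\HH^1$. This proves (D).

\section{Summary and open questions}

For radial waves on spheres and in balls of dimension $d\ge5$, we have identified $2/(d-3)$ as the critical power in the energy space. Below it the flow is Lipschitz in $L^2$ on sets of bounded energy, and above it this fails by a power. At the critical power, all finite-energy data have unique global solutions and $H^2$ regularity persists. The reason is that the potential felt by a linear wave, averaged in time, diverges slowly enough for $\sum1/\Lambda_j$ to be infinite.

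Several questions lie outside the reach of our argument.
\begin{itemize}
\item Is the cubic equation on $\mathbb S^4$ globally well posed? For $d=4$ the powers $2/(d-3)$ and $4/(d-2)$ coincide. Our H\"older estimate \eqref{cell} requires $a\le1$ and does not apply.
\item Do radial solutions leave $\HH^2$ in finite time, or lose uniqueness, for every $\alpha>2/(d-3)$? Statement (D) proves only instability.
\item Is the extra logarithm in dimension five necessary, and how close are the bounds in (B) to the true growth rates?
\item What remains of (A) without rotational symmetry, where the instability of \cite{BGT02} is present?
\end{itemize}

\appendix

\section{The momentum identity}

We prove \eqref{mor}. For real $b\in C_c^\infty(0,\pi)$ let $M_b(t)=\Im\int b\,\bar vv_r\,dr$. Write \eqref{eq} as $iv_t=-v_{rr}+f$, where $f$ is bounded near the support of $b$. Mollifying in $r$ and passing to the limit gives, in integrated form,
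\[
\frac{dM_b}{dt}=\int\Big(2b'|v_r|^2-\tfrac12b'''|v|^2+\Re\,\bar f(2bv_r+b'v)\Big)dr .
\]
Inserting $f$ and integrating by parts, we obtain
\begin{multline}\label{mom}
\frac{dM_b}{dt}=\int\Big[2b'|v_r|^2+\Big(2\lambda(\lambda-1)\frac{b\vr'}{\vr^3}-\frac{b'''}2\Big)|v|^2\\
+\frac\alpha{\alpha+2}\Big(b'+2\lambda\frac{b\vr'}\vr\Big)\vr^{-\lambda\alpha}|v|^{\alpha+2}\Big]dr .
\end{multline}

For $0<\rho\le1$ take $b=\chi(r)\,r/(r+\rho)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes for $r\ge2$. This choice is admissible. Indeed, if $b$ is cut off near $r=0$ at a scale $\epsilon$, its derivatives of order $k\le3$ are $O_\rho(r^{1-k})$ uniformly in $\epsilon$. The integrand in \eqref{mom} is then dominated by $C_\rho(|v_r|^2+|v|^2/r^2)$, and we can let $\epsilon\to0$.

On $[0,1]$ the nonlinear term is nonnegative, and
\[
2\lambda(\lambda-1)\ge4,\qquad\frac{\vr'}{\vr^3}=\frac1{r^3}+O(1),\qquad\frac{b'''}2=\frac{3\rho}{(r+\rho)^4}\le\frac b{r^3}.
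\]
The interval $[1,2]$ contributes $O(1)$ to \eqref{mom}, uniformly in $\rho$. Moreover $|b|+r|b'|\lesssim1$ uniformly in $\rho$. One integration by parts, together with \eqref{hardy} and \eqref{holder}, therefore gives
\[
|M_b(t)-M_b(t')|\lesssim\|v(t)-v(t')\|\lesssim|t-t'|^{1/2}.
\]
Integrating \eqref{mom} over $J$, we conclude that
\[
\int_J\!\int_0^1\Big(\frac{\rho\,|v_r|^2}{(r+\rho)^2}+\frac{|v|^2}{r^2(r+\rho)}\Big)dr\,dt\lesssim|J|^{1/2}.
\]
On the sphere the same estimate holds at the south pole. Where $\vr$ is bounded below, both bounds in \eqref{mor} follow from the $\HH^1$ bound. Letting $\rho\to0$ now gives the first bound in \eqref{mor}, and restricting to $r\lesssim\rho$ gives the second.

\section{The linear estimate}

We prove \eqref{lin}, using Kato's smoothing formalism \cite{Kato} and the time decomposition of Christ and Kiselev \cite{CK}. Let $P=P_N$, and let $T_J$ map $h_0$ to the restriction of $Ke^{-itL}Ph_0$ to $J\times(0,\pi)$. By \eqref{hyp}, $\|T_J\|^2\le\varepsilon(m(J)/m(I))^{a/4}$. Consider the retarded operator
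\[
\mathcal Rg(t)=K(t)\int_{t_0}^te^{-i(t-s)L}P\big(K(s)g(s)\big)\,ds .
\]
Its kernel is bounded, because $P$ has finite rank and each $Ke_n$ is bounded.

Bisect $I$ repeatedly into intervals of equal $m$-measure. Up to a null set, $\{(s,t)\in I^2:s<t\}$ is the disjoint union of the products $J^-\times J^+$ of the left and right halves of these intervals. Hence $\mathcal R=\sum T_{J^+}T_{J^-}^*$. Terms of the same generation have disjoint time supports in both variables, so
\[
\|\mathcal R\|\le\varepsilon\sum_{l\ge1}2^{-la/4}=C_a\varepsilon .
\]
An additional spectral projection does not affect these bounds.

Let $Z=\|Kw\|_{L^2(I\times(0,\pi))}$, which is finite by \eqref{hardy}, and let
\[
\mathcal E=N^{-1/4}\|w\|_{L^\infty\HH^1}+N\|f\|_{L^\infty\HH^{-1}} .
\]
For $w'=(1-P)w$ we have $\|w'\|\le\mathcal E$ and
\[
\|Kw'\|\lesssim\|w'\|^{1/4}\|w'/\vr\|^{3/4}\lesssim\mathcal E .
\]
Also $\|Pf\|\le\mathcal E$. Duhamel's formula for $Pw$, together with $|g|\le K|w|$, now yields
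\[
Z\le\sqrt\varepsilon\,\|w(t_0)\|+C_a\varepsilon Z+C\mathcal E,\qquad\sup_I\|w\|\le\|w(t_0)\|+\sqrt\varepsilon\,Z+C\mathcal E .
\]
If $\varepsilon\le\frac12$ and $C_a\varepsilon\le\frac12$, these two inequalities imply \eqref{lin}.

\end{document}
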